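\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The quadratic Vinogradov system in finite fields]
{A short proof of a quadratic Vinogradov mean value theorem in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$, an integer $s\geq 3$ and a set $A\subseteq\mathbb{F}_p$, let
$J_s(A)$ count the solutions in $A$ of the quadratic Vinogradov system in $2s$
variables. Mansfield and Mudgal proved that $J_s(A)\ll |A|^{2s-2-1/9}$ when
$|A|\ll p^{1/2}$. We give a short, self-contained proof of the stronger estimate
\[ J_s(A)\leq 64|A|^{2s-5/2}+16|A|^{2s-1}/p, \]
valid for every $A$. No incidence theorem is invoked. The argument solves one
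system of linear equations and counts the roots of a polynomial in one variable.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of a finite field
version of Vinogradov's mean value theorem. For $s\in\mathbb{N}$ and a finite
subset $A$ of a field, write $J_s(A)$ for the number of
$(x_1,\dots,x_{2s})\in A^{2s}$ such that
\begin{equation}\label{system}
 \sum_{i=1}^{s}(x_i-x_{i+s})=\sum_{i=1}^{s}(x_i^2-x_{i+s}^2)=0 .
\end{equation}
When $A=\{1,\dots,N\}\subseteq\mathbb{R}$, the divisor bound gives
$J_3(A)\ll_\epsilon N^{3+\epsilon}$. For arbitrary finite
$A\subseteq\mathbb{R}$, the Szemer\'edi--Trotter theorem gives
$J_3(A)\ll|A|^{7/2}$, see Bombieri--Bourgain \cite{BB2015} and
Bourgain--Demeter \cite{BD2015}, and Cushman--Demeter--Wu \cite{CDW2026} have
recently lowered the exponent to $3+\epsilon$.

These arguments are unavailable in $\mathbb{F}_p$, where the trivial estimate is
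$J_s(A)\ll|A|^{2s-2}$. Mansfield--Mudgal \cite[Theorem 1.3]{MM2023} obtained
the following power saving.

\begin{theorem}\label{mm}
If $s\geq3$ and $A\subseteq\mathbb{F}_p$ has $|A|\ll p^{1/2}$, then
$J_s(A)\ll|A|^{2s-2-1/9}$.
\end{theorem}

Their proof estimates the energy of a family of M\"obius transformations and
combines this with a quoted incidence theorem for such transformations. We will
prove the following result from first principles.

\begin{theorem}\label{main}
For every prime $p$, every $s\geq3$ and every non-empty
$A\subseteq\mathbb{F}_p$, we have
\[ J_s(A)\leq 64|A|^{2s-5/2}+16|A|^{2s-1}/p . \]
\end{theorem}

If $|A|\leq Cp^{1/2}$, then the right hand side is at most
$(64+16C^2)|A|^{2s-2-1/2}$. Theorem \ref{mm} follows, with $1/2$ in place of
$1/9$, and so does its refinement for $s\geq4$ in \cite[Theorem 1.4]{MM2023}.
Intervals satisfy $J_s(A)\gg_s|A|^{2s-1}/p$, see \cite[\S2]{MM2023}, and so
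Theorem \ref{main} is sharp up to a constant depending on $s$ when
$|A|\geq p^{2/3}$.

Our contribution is the proof rather than the exponent. Lewko \cite{Le2026a} and
Miao--Xie \cite{MX2026} recently established the sharp Szemer\'edi--Trotter
theorem in $\mathbb{F}_p^2$, from which Theorem \ref{main} follows, apart from
the constants, by a dyadic decomposition. Lewko applies that theorem to additive
moments of the parabola in \cite{Le2026a}, and studies general Vinogradov systems
in \cite{Le2026b}. Both proofs of the incidence theorem, which are compared by Yu
\cite{Yu2026}, factorise an auxiliary polynomial in three variables, apply a
B\'ezout-type bound, and treat the degenerate factors separately.

We attach a line to each pair of elements of $A$ and show that, in any subfamily
of these lines, some line takes part in few solutions of \eqref{system}. This
requires only a root count on that one line. Deleting the lines in turn then
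bounds $J_3(A)$ directly. There is thus no need for factorisation in several
variables or B\'ezout's theorem, nor for the passage from incidences to rich
points and from rich points to a second moment.

The ingredients have the following origins. The auxiliary polynomial in
\eqref{vanish} and the use of the expansion \eqref{expand} are taken from Lewko
\cite{Le2026a}. Differentiating a polynomial of least degree, and deleting one
line at a time, come from the proofs of the joints theorem by
Kaplan--Sharir--Shustin \cite{KSS2010} and Quilodr\'an \cite{Qu2010}. Lemma
\ref{wronski} is the Wronskian argument familiar from the Mason--Stothers
theorem, see \cite{Sn2000}. Least degree, deletion and Wronskians already appear
together with interpolation of Lewko's type in work of Pham--Shen--Tran--Xue
\cite{PSTX2026} on distance problems, and a two-page proof of the
Szemer\'edi--Trotter theorem over arbitrary fields is given in \cite{TP2026}. We
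have seen only excerpts of \cite{Le2026b,PSTX2026,TP2026}. The argument of \S4
may overlap with theirs, and we claim no priority for it as a method of bounding
incidences.

The note is organised as follows. In \S2, we prove a lemma on polynomials in one
variable. In \S3, we deduce Theorem \ref{main} from an estimate for a single
line, which we then prove in \S4. None of the works cited above is needed to
check the proof.

\medskip
\textbf{Notation.} By $X\ll Y$ we mean that $|X|\leq CY$ for a constant $C>0$,
which may depend on any subscripts. A \emph{line} is always a non-vertical line
$y=ux+v$ in $\mathbb{F}_p^2$, and $u$ is its slope. Points of $\mathbb{F}_p^2$
are written in boldface. All polynomial identities, and all derivatives $f'$,
$F_y$, $F_z$, are formal.

\section{Preliminaries}

The following lemma says that a rational function $g/f$ of small degree cannot
be very flat at many of its fixed points.

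\begin{lemma}\label{wronski}
Let $f,g\in\mathbb{F}_p[x]$ have degree less than $d$, where $d\leq p$ and
$f\neq0$. Suppose that for each $m$ in a set $M\subseteq\mathbb{F}_p$, we are
given $e_m\in\mathbb{N}$ such that $(x-m)^{e_m+1}$ divides $g-mf$. Then there is
some $\lambda\in\mathbb{F}_p$ for which
\[ \sum_{m\in M\setminus\{\lambda\}}e_m\leq 2d . \]
\end{lemma}

\begin{proof}
Choose $\lambda$ so that the coefficient of $x^{\deg f}$ in $h=g-\lambda f$ is
zero. If $h=0$, then $g-mf=(\lambda-m)f$, and we finish by counting the roots of
$f$. Otherwise, $\deg f$ and $\deg h$ are distinct and less than $p$. The
polynomial $W=fh'-f'h$ is then non-zero, because its coefficient of
$x^{\deg f+\deg h-1}$ is $\deg h-\deg f$ times the product of the leading
coefficients of $f$ and $h$. For every $m\in M$, we have
\[ W=f\cdot(g-mf)'-f'\cdot(g-mf), \]
and so $(x-m)^{e_m}$ divides $W$. Since $\deg W<2d$, the lemma follows.
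\end{proof}

\section{Proof of Theorem \ref{main}}

Put $N=|A|$. We may assume that $p$ is odd, since $J_s(A)\leq N^{2s}$ suffices
when $N\leq2$. Let $r(m,n)$ be the number of $(a,b,c)\in A^3$ with
\begin{equation}\label{triple}
 a+b+c=m\quad\text{and}\quad a^2+b^2+c^2=n .
\end{equation}
Fix all the variables in \eqref{system} except three of each sign. The number of
choices for the remaining six is $\sum_{\vec w}r(\vec w)r(\vec w+\vec h)$ for
some $\vec h\in\mathbb{F}_p^2$, and so the Cauchy--Schwarz inequality gives
\begin{equation}\label{reduce}
 J_s(A)\leq N^{2s-6}\sum_{m,n}r(m,n)^2 .
\end{equation}

On each line $l$, with equation $y=ux+v$, we mark the $N$ points
\[ P_l=\{(m,um+v):m\in u+A\}. \]
Given a set $L$ of lines, we write
\[ \rho_L(\vec q)=|\{l\in L:\vec q\in P_l\}|
 \quad\text{and}\quad
 E(L)=\sum_{\vec q\in\mathbb{F}_p^2}\rho_L(\vec q)^2 . \]
Note that $\rho_L(m,n)\leq N$, since a line on which $(m,n)$ is marked has its
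slope in $m-A$.

For $a,b\in A$, let $l_{a,b}$ be the line $y=(a+b)(x-a-b)+ab$, and let $L_0$ be
the set of these lines, so that $|L_0|\leq N^2$. If \eqref{triple} holds, then
the point
\[ \big(m,(m^2-n)/2\big)=\big(a+b+c,\ (a+b)c+ab\big) \]
is marked on $l_{a,b}$. This line determines $a+b$ and $ab$, and hence $(a,b)$
up to order, while $c=m-a-b$. Thus
$r(m,n)\leq2\rho_{L_0}(m,(m^2-n)/2)$, and \eqref{reduce} yields
\begin{equation}\label{energy}
 J_s(A)\leq4N^{2s-6}E(L_0).
\end{equation}
We estimate $E(L_0)$ with the following lemma.

\begin{lemma}\label{oneline}
Let $k,d\in\mathbb{N}$ with $d\leq p$, and let $L$ be a non-empty set of at most
$kd/2$ lines. Then some $l\in L$ satisfies
\[ \sum_{\vec q\in P_l}\rho_L(\vec q)\leq(k+1)N+2d . \]
\end{lemma}

Take $d=\min\{p,\lceil N^{3/2}\rceil\}$ and $k=\lceil2N^2/d\rceil$. Then Lemma
\ref{oneline} applies to every non-empty $L\subseteq L_0$, and
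\[ (k+1)N+2d\leq 2N^3/d+2N+2d\leq 8N^{3/2}+2N^3/p . \]
Deleting a line $l$ from $L$ lowers $\rho_L$ by one on $P_l$ and leaves it
unchanged elsewhere, so it lowers $E(L)$ by at most
$2\sum_{\vec q\in P_l}\rho_L(\vec q)$. Starting from $L_0$, we repeatedly delete
the line provided by Lemma \ref{oneline}. No lines remain after at most $N^2$
steps, and therefore
\[ E(L_0)\leq2N^2\big(8N^{3/2}+2N^3/p\big). \]
Together with \eqref{energy}, this proves Theorem \ref{main}, subject to Lemma
\ref{oneline}.

\section{An incidence estimate for one line}

\begin{proof}[Proof of Lemma \ref{oneline}]
We may assume that the lines of $L$ have at least $k$ distinct slopes, since
otherwise $\rho_L<k$ everywhere and any line will do.

Consider the polynomials $F\in\mathbb{F}_p[x,y,z]$ having total degree less than
$d$ in $x,y$ and degree less than $k$ in $z$. They form a space of dimension
$kd(d+1)/2>d|L|$. The requirement that
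\begin{equation}\label{vanish}
 F(x,ux+v,u)=0\ \text{ in }\mathbb{F}_p[x]
 \quad\text{for every line $y=ux+v$ of $L$}
\end{equation}
imposes at most $d|L|$ homogeneous linear conditions, and so it has a non-zero
solution. Choose one whose degree in $y$ is least. This degree is positive, for
otherwise $F$ would be a polynomial in $x,z$ vanishing identically at $k$ values
of $z$, and hence zero. It is also less than $p$, whence $F_y\neq0$. By
minimality, $F_y$ fails \eqref{vanish} on some line $l\in L$, whose equation we
now fix to be $y=ux+v$. Thus the polynomials
\[ f(x)=F_y(x,ux+v,u)\quad\text{and}\quad g(x)=xf(x)+F_z(x,ux+v,u) \]
have degree less than $d$, and $f\neq0$.

For $m\in u+A$, put $e_m=\rho_L(m,um+v)-k$, and let $M$ be the set of those $m$
with $e_m>0$. Fix $m\in M$, write $n=um+v$, and expand
\begin{equation}\label{expand}
 F\big(x,\,n+z(x-m),\,z\big)=\sum_{j\geq0}c_j(z)(x-m)^j .
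\end{equation}
Each factor of $z$ arising from the second argument is accompanied by a factor
of $x-m$, and so $\deg c_j<k+j$. By \eqref{vanish}, every $c_j$ vanishes at the
slope of every line of $L$ through $(m,n)$, and there are at least $k+e_m$ such
slopes. Hence $c_j=0$ for all $j\leq e_m$. Differentiating \eqref{expand} with
respect to $z$ and then setting $z=u$, we obtain
\[ g(x)-mf(x)=\sum_{j>e_m}c_j'(u)(x-m)^j . \]

We may therefore apply Lemma \ref{wronski}. It omits at most one of the numbers
$e_m$, and that one is at most $N$ because $\rho_L\leq N$. Consequently,
\[ \sum_{\vec q\in P_l}\rho_L(\vec q)\leq kN+\sum_{m\in M}e_m\leq kN+N+2d .
 \qedhere \]
\end{proof}

\end{document}
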